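\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\DeclareMathOperator{\ad}{ad}

\title{Compressed-word computations in nilpotent groups of unbounded class and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nilpotent groups given in the input by a consistent nilpotent presentation, with no bound on class or rank, and with elements given by straight-line programs. For torsion-free groups, normal forms, membership, kernels, subgroup presentations, centralizers and intersections are computed in polynomial time, and conjugacy is decided in randomized polynomial time. In general, the exponent depends only on the derived length of the group induced on the torsion subgroup, and the running time is always quasipolynomial. By contrast, compressed membership is coNP-hard in every polycyclic group that is not virtually nilpotent.
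\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a fixed finitely generated nilpotent group, the classical algorithmic problems have very low complexity. In computational group theory, however, the group is part of the input, usually as a nilpotent presentation. The known estimates then deteriorate at least exponentially with the class or the number of generators. This paper removes that dependence for a large class of groups, including all torsion-free ones, and makes it quasipolynomial for the rest.

\subsection{Earlier work and summary of results}

The basic algorithms are described by Sims \cite{Sims}. Macdonald, Myasnikov, Nikolaev and Vassileva \cite{MMNV} showed that they run in logarithmic space when class and rank are bounded, and in polynomial time on compressed words in a fixed group. Their bound on the integers that occur is a polynomial of degree $m(8c^2)^m$, where $c$ is the class and $m$ is the length of a Mal'cev basis. Myasnikov and Wei\ss{} \cite{MW} improved logarithmic space to $\mathsf{TC}^0$ and asked what happens when rank and class vary. Intersections are treated in \cite{MMO}, again for bounded class and rank.

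For unbounded class, even multiplication is an obstacle. Explicit multiplication polynomials \cite{LGS,CE} can be very long, and the standard matrix embeddings can have exponential dimension \cite{GW}. For finite $p$-groups, quasipolynomial bounds are known for suitably chosen presentations \cite{Hof,NN}. Assmann and Linton \cite{AL} use the Mal'cev correspondence as a practical method of collection. For groups already given by matrices, see Luks \cite{Luks} and Beals \cite{Beals}.

Let $G$ have class $c$ and torsion subgroup $T$. We put
\[
\delta=\text{the derived length of } G/C_G(T).
\]
Thus $\delta=0$ if $T$ is trivial or central, and always $\delta\le 1+\log_2c$. Below, $L$ is the total size of the input, including the presentation. The constants implied by $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:main}
Given a consistent nilpotent presentation of $G$ with binary exponents, and elements as straight-line programs, the following can be done in deterministic time $L^{O(1+\delta)}$.
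\begin{enumerate}[(I)]
\item Compute a Mal'cev basis of $G$, depending only on the presentation, and the coordinates of a given element in this basis.
\item Decide whether $g\in\langle g_1,\dots,g_r\rangle$ and, if so, express $g$ by a straight-line program over $g_1,\dots,g_r$.
\item Compute the kernel of a homomorphism from a subgroup of $G$ to a second such group, given on generators, and a preimage of a given element of its image. Here $\delta$ is the larger of the two values.
\item Compute a consistent nilpotent presentation of a subgroup.
\item Compute centralizers and intersections of two subgroups.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:conj}
With the same input, conjugacy, simultaneous conjugacy of tuples, and membership in a double coset can be decided in randomized time $L^{O(1+\delta)}$. The algorithm never errs on a positive instance. A deterministic algorithm, which also finds a conjugator, runs in time $c^{O(c)}L^{O(1+\delta)}$.
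\end{theorem}

To our knowledge, no polynomial bound was known for these problems on torsion-free presentations of unbounded class, and no quasipolynomial bound on arbitrary nilpotent presentations.

It is observed in \cite{MMNV} that the methods used there do not extend to polycyclic groups. K\"onig and Lohrey \cite{KL} found a polycyclic group whose compressed word problem is at least as hard as identity testing for skew circuits. For compressed membership we determine the exact boundary.

\begin{theorem}\label{thm:hard}
Let $G$ be a fixed polycyclic group. Compressed membership in $G$ is in $\mathsf P$ if $G$ is virtually nilpotent, and is $\mathsf{coNP}$-hard otherwise.
\end{theorem}

These results fall short of deterministic polynomial time for all nilpotent presentations in two respects. First, we do not remove $\delta$ from the exponent. Doing so would give polynomial-time multiplication in all finite $p$-groups given by power-commutator presentations, which is open. Second, our polynomial-time conjugacy test uses randomness and does not output a conjugator.

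The proof embeds $G$ in a product $\g\times E$ of a rational Lie algebra and a finite group. In \S\ref{sec:nf} we show that both factors have descriptions of polynomial size. In \S\ref{sec:red} and \S\ref{sec:hom} we solve all the problems using an oracle for multiplication in $E$. In \S\ref{sec:tor} we construct the oracle. Theorem~\ref{thm:hard} is proved in \S\ref{sec:pc}.

\subsection{Presentations and compressed words}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A sequence $a_1,\dots,a_n$ is a \emph{Mal'cev basis} of $G$ if the subgroups $G_i=\langle a_i,\dots,a_n\rangle$ form a strictly decreasing central series of $G$. Put $e_i=|G_i:G_{i+1}|$ and $I=\{i: e_i<\infty\}$. Every element is uniquely $a_1^{x_1}\cdots a_n^{x_n}$ with $0\le x_i<e_i$ for $i\in I$, and the $x_i$ are its \emph{coordinates}. The associated \emph{consistent nilpotent presentation} has relations
\begin{equation}\label{eq:pres}
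a_i^{e_i}=w_i\quad(i\in I),\qquad a_j^{a_i}=a_jw_{ij}\quad(i<j).
\end{equation}
Here $w_i$ is an ordered product of powers of $a_{i+1},\dots,a_n$, and $w_{ij}$ is an ordered product of powers of $a_{j+1},\dots,a_n$.

A \emph{straight-line program} is a list in which each entry is the identity, a generator, the inverse of an earlier entry, or the product of two earlier entries. With $s$ entries it defines a word of length at most $2^s$. Powers with binary exponents have short programs, by repeated squaring.

An object is \emph{small} if its bit size is bounded by a fixed polynomial in the size of the input under discussion. An unbounded composition of polynomial-time steps need not preserve smallness. Whenever we iterate, we therefore bound the intermediate data directly.

\section{Mal'cev coordinates of polynomial size}\label{sec:nf}

\subsection{Arithmetic in nilpotent Lie algebras}

Let $\g$ be a nilpotent Lie algebra over $\Q$ of dimension $h$, given by structure constants. It is a group under the Baker--Campbell--Hausdorff product $*$, and the $x$th power of $u$ is $xu$. Iterating the integral form of the Baker--Campbell--Hausdorff formula \cite[Theorem 5.3]{Hall} gives
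\begin{equation}\label{eq:bch}
\begin{gathered}
u_1*\dots*u_\ell=u_1+\sum_{s=2}^{\ell}\Psi_su_s,\\
\Psi_s=\int_0^1\psi\bigl(e^{\ad u_1}\cdots e^{\ad u_{s-1}}e^{t\ad u_s}\bigr)\,dt,
\qquad
\psi(1+X)=1+\sum_{r\ge1}\frac{(-1)^{r+1}X^r}{r(r+1)}.
\end{gathered}
\end{equation}
Any product of $h$ operators $\ad u$ is zero. On expansion, $\Psi_s-1$ is therefore a sum of at most $h^2(h\ell)^h$ terms. Each is a product of $k$ operators $\ad u_i$, with $1\le k<h$, times a number
\[
\pm\frac1{r(r+1)(j+1)\,k_1!\,k_2!\cdots},\qquad r,j\le k,\quad \textstyle\sum k_i=k.
\]
These numbers lie in $(h!)^{-3}\Z$.

\begin{lemma}\label{lem:size}
Let $B$ be a positive integer. Suppose that the structure constants and the coordinates of $u_1,\dots,u_\ell$ lie in $B^{-1}\Z\cap[-B,B]$. Put $D=(h!)^3B^{2h}$. Then the coordinates of $(x_1u_1)*\dots*(x_\ell u_\ell)$ are polynomials in the $x_i$ with coefficients in $D^{-1}\Z$, and the absolute values of these coefficients sum to at most $(2\ell hB)^{O(h)}$. Straight-line programs over $\g$ can be evaluated in polynomial time.
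\end{lemma}

\begin{proof}
The entries of $\ad u_i$ lie in $B^{-2}\Z$ and have absolute value at most $hB^2$, so the bounds follow from the expansion above. Formula \eqref{eq:bch} computes one product in polynomial time, using matrices over $\Q[t]$. Every entry of a program of size $s$ is a word of length $\ell\le2^s$, and hence is small.
\end{proof}

Note that $D$ does not depend on $\ell$. It is thus a common denominator for the whole group generated by the $u_i$.

A basis $f_1,\dots,f_h$ is \emph{adapted} if there are weights $1\le w(1)\le\dots\le w(h)$ such that the $f_k$ with $w(k)\ge j$ span the term $\gamma_j\g$ of the lower central series. We then put $\f_k=\operatorname{span}(f_k,\dots,f_h)$.

An adapted basis can be found in polynomial time among the left-normed brackets in any generating set of $\g$. Indeed, let $V_j$ be the span of the brackets of length $j$. Select a basis of $V_{j+1}$ among the brackets of the chosen basis of $V_j$ with the generators, and use $\gamma_j\g=\sum_{i\ge j}V_i$. Each selected vector is obtained from a generator by applying fewer than $h$ small matrices.

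\begin{lemma}\label{lem:sift}
Fix an adapted basis, a number $R$, and elements $u\in\g$ and $y_k,y_k'\in\f_k$. For $k=1,\dots,h$ in turn, replace $u$ by $(x_ky_k)*u*(x_k'y_k')$. Here $x_k,x_k'$ are integers of absolute value at most $R(1+|\xi_k|)$, where $\xi_k$ is the current $k$th coordinate of $u$. Then all exponents and all intermediate elements are small.
\end{lemma}

\begin{proof}
The number $\xi_k$ is a polynomial in the earlier exponents. A monomial with indices $i_1,\dots,i_r$ multiplies brackets lying in $\gamma_{w(i_1)+\dots+w(i_r)}\g$. It therefore occurs in $\xi_k$ only if $w(i_1)+\dots+w(i_r)\le w(k)$.

Put $X_k=\max(1,|x_k|,|x_k'|)$. By Lemma~\ref{lem:size} there is a small integer $R_1\ge2$ with $X_k\le R_1\max X_{i_1}\cdots X_{i_r}$, the maximum being over such monomials, including the empty one. By induction,
\[
X_k\le R_1^{1+(k-1)w(k)}\le R_1^{kw(k)}.
\]
Lemma~\ref{lem:size} now bounds the intermediate elements.
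\end{proof}

\subsection{The Lie algebra of a presentation}

We use the Mal'cev correspondence \cite[Chapter 6]{Segal}. There is a homomorphism $\lambda:G\to(\g,*)$ with kernel $T$ whose image spans a rational nilpotent Lie algebra $\g$. The span $\g_i$ of $\lambda(G_i)$ is an ideal whose dimension is the Hirsch length of $G_i$. Put $v_i=\lambda(a_i)$. Then the $v_k$ with $k\ge i$ and $k\notin I$ form a basis of $\g_i$.

\begin{proposition}\label{prop:lie}
The structure constants of $\g$ and the vectors $v_i$ can be computed from \eqref{eq:pres} in polynomial time.
\end{proposition}

\begin{proof}
\emph{Algorithm.} Suppose that $\g_{i+1}$ and $v_{i+1},\dots,v_n$ are known. The operator $A_i=e^{-\ad v_i}$ on $\g_{i+1}$ is determined by $A_iv_j=\lambda(a_jw_{ij})$, which we evaluate in $\g_{i+1}$. If $i\notin I$, adjoin a basis vector $v_i$ acting as $-\log A_i$. If $i\in I$, put $v_i=\lambda(w_i)/e_i$.

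\emph{Size of the data.} Each step takes time polynomial in the size of its data. It remains to bound all $v_k$ and $[v_j,v_k]$. Let the integer $B\ge1$ bound the absolute values of the exponents in \eqref{eq:pres}, and put
\begin{equation}\label{eq:S}
S=12n^2B^2(n!)^3\prod_{i\in I}e_i,\qquad \varepsilon=4nB/S.
\end{equation}
Define a norm and a lattice by
\[
\Bigl\|\sum_{k\notin I}x_kv_k\Bigr\|=\sum_{k\notin I}|x_k|S^{-k},
\qquad
\Lambda=\bigoplus_{k\notin I}\Z\,S^{-k}v_k .
\]
We claim that, for all $j<k$ and all $l$,
\begin{equation}\label{eq:claim}
\begin{aligned}
\|v_l\|&\le S^{-l}, & v_l&\in S^l\Lambda,\\
\|[v_j,v_k]\|&\le\varepsilon S^{-k}, & [v_j,v_k]&\in S^{k+1}\Lambda.
\end{aligned}
\end{equation}
This places all the coordinates in $S^{-n}\Z\cap[-S^n,S^n]$, as required.

Assume \eqref{eq:claim} when all indices exceed $i$, and work in $\g_{i+1}$ with the lattice $\Lambda'=\Lambda\cap\g_{i+1}$. Each $\ad v_j$ with $j>i$ has norm at most $\varepsilon$ and maps $\Lambda'$ into $S\Lambda'$. Apply \eqref{eq:bch} to the at most $n$ syllables of $a_jw_{ij}$ or of $w_i$. Since $nB\varepsilon\le1/3$, the argument of $\psi$ is within $e^{1/3}-1<1/2$ of the identity. Hence $\|\Psi_s\|\le2$. Since $(n!)^3$ divides $S$, each $\Psi_s$ preserves $\Lambda'$. Therefore
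\[
\|A_iv_j-v_j\|\le2nBS^{-j-1}=\tfrac{\varepsilon}{2}S^{-j},
\qquad A_iv_j-v_j\in S^{j+1}\Lambda'.
\]
So $A_i-1$ has norm at most $\varepsilon/2$ and maps $\Lambda'$ into $S\Lambda'$. The series for $\log A_i$ has at most $n$ terms, and $n!$ divides $S$. Thus $\log A_i$ has norm at most $\varepsilon$ and maps $\Lambda'$ into $S\Lambda'$. This gives \eqref{eq:claim} for $[v_i,v_k]$.

The assertions about $v_i$ hold by definition if $i\notin I$. If $i\in I$, they follow from $\|\lambda(w_i)\|\le2nBS^{-i-1}$, from $\lambda(w_i)\in S^{i+1}\Lambda$, and from $e_i\mid S$.
\end{proof}

From now on we use an adapted basis of $\g$.

\begin{remark}
The change of basis in problem (I) cannot be avoided, even in class two. Take generators $x_j,y_j$ and central generators $z_j,z_j'$ for $1\le j\le r$. Put $c_j=z_jz_j'$ and $c_{r+1}=1$. Impose $[y_j,x_j]=c_{j+1}$, and let all other pairs of generators commute. The blocks $x_j,\,y_j,\,x_jz_j,\,y_jz_j'$ form a Mal'cev basis, and
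\[
c_j^N=x_j^{-N}y_j^{-N}(x_jz_j)^N(y_jz_j')^N\,c_{j+1}^{N^2}.
\]
All exponents in the associated presentation are $0$ or $\pm1$. Yet $c_1^2$ has a coordinate equal to $2^{2^{r-1}}$.
\end{remark}

\subsection{A finite quotient that detects torsion}

\begin{lemma}\label{lem:fin}
Let $S$ be as in \eqref{eq:S} and put $N_j=S^{n+1-j}$. The subgroup $M=\langle a_j^{N_j}:j\notin I\rangle$ is normal and torsion-free. The images of $a_1,\dots,a_n$ form a Mal'cev basis of $E=G/M$, with relative orders $e_j$ for $j\in I$ and $N_j$ for $j\notin I$.
\end{lemma}

\begin{proof}
Let $M_j$ be the normal subgroup generated by all $g^{N_k}$ with $g\in G_k$ and $k\ge j$. Write $g\in G_j$ as $a_j^xy$ with $y\in G_{j+1}$. By the Hall--Petresco formula, $g^{N_j}$ equals $a_j^{xN_j}y^{N_j}$ times a product of $\binom{N_j}{r}$th powers of elements of $G_{j+1}$, for $2\le r\le n$. These binomial coefficients are multiples of $N_j/r$, hence of $N_{j+1}$. Thus $M_j=\langle a_j^{N_j}\rangle M_{j+1}$.

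For $j\in I$ we have $a_j^{N_j}=w_j^{N_j/e_j}\in M_{j+1}$. For $j\notin I$ the element $a_j$ has infinite order modulo $G_{j+1}$. It follows that $M=M_1$, that $M\cap G_j=M_j$, and that each $M_j/M_{j+1}$ is trivial or infinite cyclic. The lemma follows.
\end{proof}

Since $M\cap T=1$, the map $g\mapsto(\lambda(g),gM)$ embeds $G$ in $\g\times E$. The integer $|E|$ is small.

\section{Full sequences, membership, and subgroup presentations}\label{sec:red}

In this section and the next, $\Omega=\g\times E$. Here $\g$ is any rational nilpotent Lie algebra with an adapted basis, and $E$ is any finite group with a Mal'cev basis of length $n$. We are given the relative orders for $E$ and an oracle that multiplies coordinate tuples in $E$. An algorithm is \emph{efficient} if it runs in polynomial time with this oracle. Direct products of such groups have the same form.

\subsection{Full sequences}

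An element of $\Omega$ has $m=h+n$ coordinates, those of $\g$ coming first. The subgroups $\Omega_k$ on which the first $k-1$ coordinates vanish form a central series. The $k$th coordinate is a homomorphism $\ell_k$ from $\Omega_k$ to $\Q$ or to a finite cyclic group, with kernel $\Omega_{k+1}$. Multiplication by $y\in\Omega_k$ preserves the first $k-1$ coordinates and adds $\ell_k(y)$ to the $k$th.

Let $H\le\Omega$ be finitely generated. Write $\bar H$ for its projection to $\g$, and $\h$ for the Lie algebra generated by $\bar H$. Each group $\ell_k(H\cap\Omega_k)$ is cyclic. If it is non-zero, we call $k$ a \emph{pivot} and let $d_k$ be its least positive element.

The \emph{full sequence} of $H$ has one term $b_k\in H\cap\Omega_k$ for each pivot $k$. This term satisfies $\ell_k(b_k)=d_k$, and its $j$th coordinate lies in $[0,d_j)$ for every pivot $j>k$. As in \cite{Sims,MMNV}, the sequence exists, is unique, and is a Mal'cev basis of $H$.

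To \emph{sift} $g$, we go through $k=1,\dots,m$ and replace $g$ by $b_k^{-x_k}g$, where $\ell_k(g)=x_kd_k$. If $k$ is not a pivot, we use $b_k=1$ and $d_k=0$. The process \emph{fails} if no such integer $x_k$ exists. Sifting decides whether $g\in H$ and finds its coordinates. It is efficient by Lemma~\ref{lem:sift}.

To find the full sequence we work modulo elements known in advance to lie in $H$. This imitates the computation of Hermite forms modulo a determinant \cite{DKT}.

\begin{lemma}\label{lem:mult}
Given generators of $H$ and $u\in\h$, one can compute in polynomial time an integer $N>0$ such that $(Nu,1)\in H$.
\end{lemma}

\begin{proof}
Choose an adapted basis of $\h$ among the left-normed brackets in the generators of $\bar H$. Replace each bracket by the corresponding group commutator. A bracket of length $j$ changes by an element of $\gamma_{j+1}\h$. We thus obtain an adapted basis $c_1,\dots,c_d$ of $\h$ contained in $\bar H$, and it is small by Lemma~\ref{lem:size}.

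Let $H_1=\langle\bar H,u\rangle$. Lemma~\ref{lem:size} and a change of basis give a small $\Delta$ such that all elements of $H_1$ have coordinates in $\Delta^{-1}\Z$ with respect to $c_1,\dots,c_d$. On $\operatorname{span}(c_k,\dots,c_d)$, the $k$th coordinate maps the elements of $\bar H$ and of $H_1$ onto two groups lying between $\Z$ and $\Delta^{-1}\Z$. The index $|H_1:\bar H|$ is the product over $k$ of the indices of these pairs of groups, so it divides $\Delta^d$. Since $\bar H$ is subnormal in $H_1$, we get $\Delta^du\in\bar H$. Take $N=\Delta^d|E|$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Suppose that $\bar H\subseteq D^{-1}\Z^h$. Let $z_k$ $(k\in\Pi)$ be the reduced echelon basis of a subspace containing $\bar H$, where $z_k$ has leading position $k$. Suppose that all $(Nz_k,1)$ lie in $H$. Then every element of $H$ whose coordinates in the positions $\Pi$ lie in $[0,N]$ has size polynomial in the sizes of $D$, $N$, the $z_k$ and $\Omega$. This applies to the terms of the full sequence.
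\end{lemma}

\begin{proof}
The projection of such an element is $\sum\xi_kz_k$ with $\xi_k\in D^{-1}\Z\cap[0,N]$. The pivots of $H$ not exceeding $h$ are the elements of $\Pi$, and $d_k\le N$ for each of them.
\end{proof}

\begin{theorem}\label{thm:full}
The full sequence of $H=\langle g_1,\dots,g_r\rangle$, and the associated consistent nilpotent presentation, can be computed efficiently.
\end{theorem}

\begin{proof}
\emph{Algorithm.} Compute the reduced echelon basis $z_k$ $(k\in\Pi)$ of $\h$, a common $N$ from Lemma~\ref{lem:mult}, and $D$ from Lemma~\ref{lem:size}. We maintain provisional terms $b_k\in H\cap\Omega_k$ with $\ell_k(b_k)=d_k$. For $k\in\Pi$, start with $b_k=(Nz_k,1)$. For $k>h$, start with $b_k=1$ and $d_k=o_k:=|\Omega_k:\Omega_{k+1}|$.

Using these terms, sift all $g_i$, all $[b_j,b_k]$, and all $b_k^{o_k/d_k}$ with $k>h$. Suppose that some sifting fails at level $k$, with current element $g\in H\cap\Omega_k$. Then $k\in\Pi$ or $k>h$. Write $\gcd(d_k,\ell_k(g))=\alpha d_k+\beta\ell_k(g)$, and replace $b_k$ by $b_k^\alpha g^\beta$. Multiply the new term by powers of $(Nz_j,1)$, for $j\in\Pi$ with $j>k$ in increasing order, to bring those coordinates into $[0,N)$. Then start the tests again.

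\emph{Correctness.} Suppose all tests succeed, and put $U_k=\langle b_j:j\ge k\rangle$. By the commutator tests, $b_k$ normalizes $U_{k+1}$. By the power tests, $U_k\cap\Omega_{k+1}=U_{k+1}$. By the remaining tests, $U_1=H$. Hence $U_k=H\cap\Omega_k$. Discard the trivial terms, and reduce each term by powers of the later ones. The result is the full sequence. Sifting its commutators and powers gives the presentation.

\emph{Complexity.} Each replacement at least halves some $d_k$. We always have $D^{-1}\le d_k\le N$ for $k\in\Pi$, and $1\le d_k\le o_k$ for $k>h$. So there are polynomially many replacements. Lemma~\ref{lem:apriori} gives one polynomial bound for all provisional terms. By Lemma~\ref{lem:sift}, every sifting and every reduction is therefore efficient.
\end{proof}

\subsection{Membership problem}

Sifting now decides membership. We also want a witness in terms of the given generators.

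\begin{theorem}\label{thm:mem}
One can efficiently decide whether $g\in H=\langle g_1,\dots,g_r\rangle$ and, if so, find a straight-line program for $g$ over $g_1,\dots,g_r$.
\end{theorem}

\begin{proof}
It suffices to find programs for the terms of the full sequence $b=(b_k)$. Write $g_i=W_i(b)$ by sifting, and let $R_j$ be the relators from Theorem~\ref{thm:full}. The $g_i$ generate $H/[H,H]$, so the exponent-sum vectors of the $W_i$ and $R_j$ span the full integer lattice. Linear algebra over $\Z$ gives small integers $x_{ki},y_{kj}$ such that the word
\[
C_k=\Bigl(\prod_iW_i^{x_{ki}}\prod_jR_j^{y_{kj}}\Bigr)^{-1}b_k
\]
has all exponent sums zero. In $H$ we have $b_k=\prod_ig_i^{x_{ki}}\cdot C_k(b)$.

Define $b_k^{(1)}=1$ and $b_k^{(s+1)}=\prod_ig_i^{x_{ki}}\cdot C_k(b^{(s)})$. Multiplying the arguments of $C_k$ by central elements does not change its value. Hence $b^{(s)}\equiv b$ modulo $\gamma_sH$ implies $b^{(s+1)}\equiv b$ modulo $\gamma_{s+1}H$. So $b^{(m+1)}=b$, and the recursion is a program of polynomial size.
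\end{proof}

\section{Intersections, homomorphisms, and conjugacy}\label{sec:hom}

\subsection{Intersections, kernels and centralizers}

For finitely generated $H,K\le\Omega$, put
\[
P_k=\{(p,q)\in H\times K: p^{-1}q\in\Omega_k\},\qquad \theta_k(p,q)=\ell_k(p^{-1}q).
\]
Since $\Omega_k/\Omega_{k+1}$ is central, $\theta_k$ is a homomorphism on $P_k$. Its kernel is $P_{k+1}$.

\begin{theorem}\label{thm:int}
The full sequences of all the $P_k$ can be computed efficiently. In particular, so can $H\cap K$, which is the projection of $P_{m+1}$.
\end{theorem}

\begin{proof}
\emph{Algorithm.} Let $b_1,\dots,b_s$ be the full sequence of $P_k$, and put $U_j=\langle b_j,\dots,b_s\rangle$. The Euclidean algorithm gives $t_j\in U_{j+1}$ whose image generates the cyclic group $\theta_k(U_{j+1})$. Let $r_j\ge0$ generate the group of integers $r$ with $r\theta_k(b_j)\in\theta_k(U_{j+1})$, and write $r_j\theta_k(b_j)=y_j\theta_k(t_j)$. Any element of $U_j\cap\ker\theta_k$ is congruent modulo $U_{j+1}$ to a power of $b_j^{r_j}t_j^{-y_j}$. So these elements generate $P_{k+1}$, and we apply Theorem~\ref{thm:full} to them.

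\emph{Complexity.} Each round is efficient in terms of its own input, so we need one bound for all the full sequences. All the $P_k$ lie in $H\times K$, so they have a small common denominator. The projection of $P_k$ lies in
\[
\{(u,v)\in\h\oplus\mathfrak k: u-v\in\f_k\},
\]
where $\mathfrak k$ is the Lie algebra of $K$, and $\f_k=0$ for $k>h$. This space is defined by small linear equations, so its reduced echelon basis is small. By Lemma~\ref{lem:mult}, each basis vector $z$ has a small multiple with $(Nz,1)\in H\times K$. This element lies in $P_k$. Lemma~\ref{lem:apriori} gives the required bound.
\end{proof}

\begin{corollary}\label{cor:ker}
Kernels, preimages and centralizers can be computed efficiently.
\end{corollary}

\begin{proof}
The kernel of $\phi:H\to\Omega'$ is obtained by intersecting the graph of $\phi$ with $H\times1$. For a preimage, apply Theorem~\ref{thm:mem} to the images of the generators, and evaluate the resulting program on the generators themselves. Finally, let $\hat H$ be the diagonal copy of $H$ in $\Omega^{r+1}$. The centralizer of $g_1,\dots,g_r$ in $H$ is the projection of $\hat H\cap\hat H^{(1,g_1,\dots,g_r)}$.
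\end{proof}

\subsection{Conjugacy problem}

The tuples $(g_i)$ and $(g_i')$ are conjugate under $H$ exactly when
\[
(1,g_1',\dots,g_r')\in\hat H\,(1,g_1,\dots,g_r)\,\hat H.
\]
Also, $y\in HgK$ exactly when $yg^{-1}\in H(gKg^{-1})$. So it suffices to test membership in a product of two subgroups.

\begin{theorem}\label{thm:prod}
There is an efficient randomized algorithm that accepts whenever $x\in HK$, and otherwise rejects with probability at least $1/2$. If $\g$ has class at most $c$, the problem can be solved deterministically, and a factorization of $x$ found, at the cost of a factor $c^{O(c)}$ in the running time.
\end{theorem}

\begin{proof}
\emph{The exact procedure.} By Theorem~\ref{thm:int}, we can find small $(p_k,q_k)\in P_k$ such that $d_k=\theta_k(p_k,q_k)$ generates $\theta_k(P_k)$. Put $x_1=x$. Given $x_k\in\Omega_k\cap HxK$, test whether $\ell_k(x_k)=\mu_kd_k$ for an integer $\mu_k$. We take $\mu_k=0$ if $d_k=0$, and $0\le\mu_k<|E|$ if $k>h$.

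If $x\in HK$, then $x_k=p^{-1}q$ with $(p,q)\in P_k$, so the test succeeds. After a successful test, put
\[
x_{k+1}=p_k^{\mu_k}x_kq_k^{-\mu_k}\in\Omega_{k+1}\cap HxK.
\]
Since $\Omega_{m+1}=1$, all $m$ tests succeed if and only if $x\in HK$. In that case the $\mu_k$ give a factorization.

\emph{Size of the exponents.} For integers $\nu_1,\dots,\nu_{k-1}$, put
\[
y_k(\nu)=p_{k-1}^{\nu_{k-1}}\cdots p_1^{\nu_1}\;x\;q_1^{-\nu_1}\cdots q_{k-1}^{-\nu_{k-1}},
\]
so that $x_k=y_k(\mu)$. The rational coordinates of $y_k(\nu)$ are polynomials of degree at most $c$, with coefficients bounded by Lemma~\ref{lem:size}.

Suppose $w(k)=j$, and work in $\g$ modulo $\gamma_{j+1}\g$. There $x_k$ and $p_k^{-1}q_k$ are central, so $x_{k+1}=x_k-\mu_k(p_k^{-1}q_k)$. Each step of weight $j$ therefore adds only polynomially many bits to the coordinates of weight $j$. Let $\beta_j$ be the largest bit length of an exponent $\mu_k$ of weight at most $j$. We obtain $\beta_j\le c\beta_{j-1}+L^{O(1)}$, where $L$ is the input size. All numbers in the exact procedure thus have $c^{O(c)}L^{O(1)}$ bits. This proves the deterministic assertion.

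\emph{Modular simulation.} We use the familiar device of testing for zero modulo a random prime \cite{Sch}. For $k\le h$, let $F_k(\nu)$ be the $k$th coordinate of $y_k(\nu)$, divided by $d_k$ if $d_k\ne0$. Lemma~\ref{lem:size} gives a small integer $\Delta$ such that all the polynomials $\Delta F_k$ have integer coefficients. Choose a prime $\pi$ and put $R_k=\pi|E|\Delta^{h-k}$.

We compute $\nu_k\in[0,R_k)$ with $\nu_k\equiv\mu_k\pmod{R_k}$. Suppose this has been done for the indices below $k$. All those congruences hold modulo $R_{k-1}=\Delta R_k$, so
\[
F_k(\nu)-F_k(\mu)\in R_k\Z.
\]
Since the $\nu_j$ are small, $F_k(\nu)$ can be evaluated in polynomial time.

If $d_k\ne0$, the exact test asks whether $F_k(\mu)\in\Z$. This is equivalent to $F_k(\nu)\in\Z$. When it holds, let $\nu_k$ be the residue of $F_k(\nu)$ modulo $R_k$. If $d_k=0$, the exact test asks whether $F_k(\mu)=0$. We test instead whether $F_k(\nu)\in\pi\Z$, and put $\nu_k=0$. The tests with $k>h$ involve only the component in $E$. This depends only on the exponents modulo $|E|$, so these tests are performed exactly.

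Positive instances are always accepted. On a negative instance, consider the first exact test that fails. The simulation can pass it only if $\pi$ divides the non-zero integer $\Delta F_k(\mu)$. This integer does not depend on $\pi$, and it has at most $2^{L^{O(1)}}$ prime factors. A random prime with a suitable polynomial number of bits therefore suffices.
\end{proof}

\section{Multiplication in the presence of torsion}\label{sec:tor}

If $G$ is known to be torsion-free, we may take $E=1$, and Theorems~\ref{thm:main} and~\ref{thm:conj} are already proved. In general we must multiply in the group $E$ of Lemma~\ref{lem:fin}.

Let $X$ be a finite nilpotent group. An \emph{arithmetic of cost $t$} for $X$ consists of a Mal'cev basis $(b_k)$, its relative orders $e_k$, and a routine that multiplies coordinate tuples in time $t\ge1$. The routine may use stored data. The \emph{table} of the basis lists the coordinates of
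\[
[b_j^{2^\alpha},b_k^{2^\beta}]\quad\text{and}\quad b_k^{e_k2^\alpha}
\qquad\text{for all $j,k$ and all } 2^\alpha,2^\beta\le|X|.
\]
Exponents are always reduced modulo $|X|$. In this section, $p$ denotes a fixed polynomial in $\log|X|$.

\subsection{Change of basis and abelian quotients}

\begin{lemma}\label{lem:change}
Given an arithmetic of cost $t$, and the coordinates of a second Mal'cev basis, one can convert between the two coordinate systems in time $pt$.
\end{lemma}

\begin{proof}
One direction is the evaluation of a product of powers. For the other, let $(X_k)$ be the series of the second basis $(b_k)$. Its relative orders $e_k$ are found by Theorem~\ref{thm:full}. The exponent of $b_k$ is a homomorphism $X_k\to\Z/e_k$. We evaluate it at $g$ by sifting $(g,0)$ through the full sequence of its graph in $X\times\Z/e_k$. We then divide $g$ on the left by that power of $b_k$ and continue.
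\end{proof}

The next lemma is the usual step in collection along a derived series \cite{Hof,NN}, with repeated squaring as in \cite{Geb}.

\begin{lemma}\label{lem:ab}
Suppose that $N=\langle b_j:j>s\rangle$ has an arithmetic of cost $t$ in this basis, and that $X/N$ is abelian. Given the table entries with $k\le s$, the group $X$ has an arithmetic of cost $pt$.
\end{lemma}

\begin{proof}
Write the product as a string of syllables $b_j^{2^\alpha}$ with $j\le s$, separated by elements of $N$. For $k=1,\dots,s$ in turn, move all syllables in $b_k$ to the left end of the uncollected part. Passing another syllable creates an element of $N$, which is read from the table. Passing an element of $N$ applies to it an automorphism whose values on the basis are known from the table. Adjacent elements of $N$ are multiplied at once.

Reduce the collected exponent of $b_k$ modulo $e_k$, using at most $1+\log_2|X|$ table entries. Only this step creates new syllables. So the number of syllables, and hence of operations in $N$, is polynomial.
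\end{proof}

\subsection{Central extensions}

Lemma~\ref{lem:ab} alone would make the exponent depend on the derived length of $E$. The next lemma avoids this. It manipulates products of conjugates by braid moves, in the spirit of the Conway--Parker argument in the appendix of \cite{FV}.

\begin{lemma}\label{lem:central}
Suppose that $Z=\langle b_j:j>s\rangle$ is central in $X$, and that $\bar X=X/Z$ has an arithmetic of cost $t$ in the basis $\bar b_1,\dots,\bar b_s$. Given the table, $X$ has an arithmetic of cost $pt$.
\end{lemma}

\begin{proof}
Let $X_k=\langle b_j:j\ge k\rangle$. A \emph{letter of type} $j\le s$ is an element $(b_j^e)^u$, stored as a triple $(j,e,u)$ with $u\in\bar X$. This determines an element of $X$, because $Z$ is central. We call $u$ the \emph{conjugator} of the letter. Using only the arithmetic of $\bar X$, we can interchange adjacent letters while keeping either one unchanged:
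\[
xy=y\,x^y=y^{x^{-1}}x.
\]
We can also \emph{twist} them, for any integer $r\ge0$:
\[
xy=x^{(xy)^r}\,y^{(xy)^r}.
\]
We record a twist by multiplying the conjugator of $x$ on the right by $x^{-r}(xy)^r$, and that of $y$ by $y^{-r}(xy)^r$. The first factor is a product of $r$ conjugates of $y$. The second lies in the normal closure of $x$.

For $g=(g_1,\dots,g_s)\in\bar X^s$, put $\Pi(g)=b_1^{g_1}\cdots b_s^{g_s}$. We call these $s$ letters \emph{auxiliary}.

\smallskip
\textbf{Claim.} Let $x=(b_i^e)^u$ with $i\ge k$, and let $g\in\bar X_k^s$. With polynomially many operations in $\bar X$, one can find $g'\in\bar X_k^s$ such that $x\,\Pi(g)=b_i^e\,\Pi(g')$.
\smallskip

Move $x$ through the auxiliary letters from left to right. We maintain the condition that $u\in\bar X_j$ when $x$ reaches the $j$th auxiliary letter $y$. Choose $r$ with $u\bar b_j^r\in\bar X_{j+1}$, and twist $x$ with $y$. Every conjugate of $y$ is congruent to $b_j$ modulo $X_{j+1}$, so the new conjugator of $x$ lies in $\bar X_{j+1}$. Now interchange the two letters, keeping $x$ unchanged.

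After the last auxiliary letter, the conjugator of $x$ is trivial. Move $x=b_i^e$ back to the left, again keeping it unchanged. Throughout, the auxiliary conjugators are multiplied only by elements of the normal closure of $x$, whose image lies in $\bar X_k$. This proves the claim.

Let $w$ be the product to be computed. For $k=1,\dots,s+1$ we construct an expression
\begin{equation}\label{eq:stage}
w\,\Pi(1)=b_1^{x_1}\cdots b_{k-1}^{x_{k-1}}\;Y\;\Pi(g)\;z.
\end{equation}
Here $0\le x_j<e_j$, the word $Y$ consists of letters of types at least $k$, the tuple $g$ lies in $\bar X_k^s$, and $z\in Z$ is known. For $k=1$ take $g=1$. The passage from $k$ to $k+1$ has three steps.

\textsc{Step 1.} Take each letter of type $k$ in turn. Move it to the right end of $Y$, apply the claim, and move it back unchanged until it joins the powers of $b_k$ already collected at the left end. We obtain $Y=b_k^eY'$, where $Y'$ has only letters of types greater than $k$. No letters are created.

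\textsc{Step 2.} Write $e=x_k+qe_k$. Using the binary expansion of $q$ and the table, replace $b_k^{qe_k}$ by letters of types greater than $k$ and an element of $Z$.

\textsc{Step 3.} Write $g_j=\bar b_k^{\,r_j}g_j'$ with $g_j'\in\bar X_{k+1}$. Then
\[
b_j^{g_j}=b_j^{g_j'}\,[b_j,b_k^{r_j}]^{g_j'}.
\]
By the identity $[b,uv]=[b,v][b,u]^v$, the last factor is a product of at most $1+\log_2|X|$ conjugates of table entries $[b_j,b_k^{2^\beta}]\in X_{k+1}$. It is thus a product of letters of types greater than $k$ and an element of $Z$. Move these letters to the left of the auxiliary letters, keeping the auxiliary letters unchanged. This gives \eqref{eq:stage} for $k+1$.

Each stage adds polynomially many letters, independently of how many are already present. The total cost is therefore $pt$. For $k=s+1$, the word $Y$ is empty and $g=1$, so $w=b_1^{x_1}\cdots b_s^{x_s}z$. Computation in the abelian group $Z$ uses only the power relations in the table.
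\end{proof}

\subsection{Construction of the oracle}

The tables cannot be computed without being able to multiply. We resolve this by adding one generator at a time and rebuilding the routine after each addition.

\begin{theorem}\label{thm:oracle}
For the group $E$ of Lemma~\ref{lem:fin}, an arithmetic of cost $L^{O(1+\delta)}$ in the basis $a_1,\dots,a_n$ can be constructed in time $L^{O(1+\delta)}$.
\end{theorem}

\begin{proof}
\emph{A quotient with polynomial cost.} Let $Q=G/TM\cong\lambda(G)/\lambda(M)$. Apply Theorem~\ref{thm:full} in $\g$, where no oracle is needed, to find the full sequences $(y_k)$ of $\lambda(G)$ and $(y_k')$ of $\lambda(M)$. Every $k\le h$ is a pivot of both. Put $o_k=\ell_k(y_k')/\ell_k(y_k)$. The images of the $y_k$ with $o_k>1$ form a Mal'cev basis of $Q$.

To find the coordinates of the image of $u\in\lambda(G)$, go through $k=1,\dots,h$. Write $\ell_k(u)/\ell_k(y_k)=x_k+qo_k$ with $0\le x_k<o_k$, and replace $u$ by $(-x_ky_k)*u*(-qy_k')$. By Lemma~\ref{lem:sift}, this gives $Q$ an arithmetic of cost $L^{O(1)}$. It also gives the images of the $a_j$ under $E\to Q$.

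\emph{Preprocessing.} Put $E_i=\langle a_i,\dots,a_n\rangle\le E$, and suppose that we have an arithmetic for $E_{i+1}$. The presentation gives the automorphism of $E_{i+1}$ induced by $a_i$, and the power relation of $a_i$. Repeated squaring in $E_{i+1}$ gives the table entries needed for Lemma~\ref{lem:ab} with $s=1$. We obtain a \emph{provisional} arithmetic for $E_i$, slower by a polynomial factor.

Use it as the oracle of \S\ref{sec:red} and \S\ref{sec:hom} to compute
\[
K=\ker(E_i\to Q),\qquad C=C_{E_i}(K),\qquad D_0=E_i,\qquad D_{r+1}=[D_r,D_r]C.
\]
The commutator subgroups are found as normal closures, in at most $\log_2|E|$ enlargements each. Since $K$ lies in the image of $T$, the group $E_i/C$ is a section of $G/C_G(T)$. Hence $D_\delta=C$. The subgroup $Z=C\cap K$ is central in $C$, and $C/Z$ embeds in $Q$.

Now choose a new Mal'cev basis of $E_i$. Between $D_r$ and $D_{r+1}$, use the series $D_{r+1}(D_r\cap E_j)$, whose factors are generated by terms of the full sequence of $D_r$. For $C$, use the full sequence of its graph in $Q\times E_i$. Its first terms project to the full sequence of the image of $C$ in $Q$, and its remaining terms generate $Z$. All factors are central in $E_i$, and we omit the trivial ones. By Lemma~\ref{lem:change}, we can compute the table of the new basis and the new coordinates of $a_i,\dots,a_n$. We store these and discard the provisional arithmetic.

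\emph{The new routine.} Multiplication in $Q$, followed by sifting, is an arithmetic of polynomial cost for $C/Z$. One application of Lemma~\ref{lem:central} and $\delta$ applications of Lemma~\ref{lem:ab} give an arithmetic for $E_i$ in the new basis. Lemma~\ref{lem:change}, applied to this arithmetic, converts it to the basis $a_i,\dots,a_n$.

The new routine uses only $Q$ and the stored data. It never calls the routine for $E_{i+1}$. Its cost is therefore $L^{O(1+\delta)}$, with a bound independent of $i$. Each of the $n$ rounds of preprocessing makes polynomially many calls to a routine of this cost.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:conj}]
Embed $G$ in $\Omega=\g\times E$ by Proposition~\ref{prop:lie} and Lemma~\ref{lem:fin}. By Theorem~\ref{thm:oracle}, efficient algorithms run in time $L^{O(1+\delta)}$. Evaluate the input programs using Lemma~\ref{lem:size}. For (I), take the full sequence of $G$ and sift. Problems (II)--(V) are solved by Theorems~\ref{thm:full}, \ref{thm:mem} and~\ref{thm:int} and Corollary~\ref{cor:ker}. Theorem~\ref{thm:conj} follows from Theorem~\ref{thm:prod}. By Theorem~\ref{thm:mem}, all output elements can be written as programs over the original generators.
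\end{proof}

\section{Compressed membership in polycyclic groups}\label{sec:pc}

Here $G$ is fixed, and constants may depend on it. The encoding of formulas by roots of unity is due to Plaisted \cite{Pla}. We also use a consequence of Baker's theorem \cite[Theorem 3.1]{Baker}: if $\beta$ is algebraic, $|\beta|=1$, and $\beta$ is not a root of unity, then there is a constant $C$ with $|\beta^k-1|\ge k^{-C}$ for all $k\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose first that $G$ has a nilpotent normal subgroup $G_0$ of finite index. Coset representatives and Schreier generators for $H\cap G_0$ in $H$ are words of bounded length in the generators of $H$. A program representing an element of $G_0$ can be rewritten over generators of $G_0$, using one copy of each entry for each coset. So the problem reduces to $G_0$, where it is in $\mathsf P$ by \cite{MMNV}.

\emph{An expanding eigenvalue.} Suppose now that $G$ is not virtually nilpotent. By Mal'cev's theorem, it has a nilpotent normal subgroup $N$ with $G/N$ virtually abelian \cite{Segal}. Write $N'=[N,N]$. Suppose that all eigenvalues of all elements of $G$ on $(N/N')\otimes\mathbb C$ were roots of unity. Then some subgroup $G_1\ge N$ of finite index would have $G_1/N'$ nilpotent, and $G_1$ would be nilpotent by P.~Hall's criterion.

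So some $t\in G$ has an eigenvalue that is not a root of unity. By Kronecker's theorem, it has an eigenvalue $\alpha$ with $|\alpha|>1$. This eigenvalue is an algebraic unit. Choose a homomorphism $\rho:N\to(\mathbb C,+)$ and an element $a\in N$ such that $\rho(y^t)=\alpha\rho(y)$ for all $y$, and $\rho(a)=1$. We view $N/N'$ as a $\Z[x^{\pm1}]$-module, with $x$ acting as $t$.

\emph{The reduction.} Take a 3-CNF formula in $n$ variables. Let $M$ be the product of the first $n$ primes $p_1,\dots,p_n$. An $M$th root of unity $\omega$ defines an assignment in which variable $i$ is true exactly when $\omega^{M/p_i}=1$. Every assignment arises in this way. The polynomial
\[
T_i(x)=\sum_{k=0}^{p_i-1}x^{kM/p_i}
\]
takes the value $p_i$ at $\omega$ if variable $i$ is true, and $0$ otherwise. Represent a positive literal by $T_i$, a negative literal by $p_i-T_i$, and a clause by the sum over its literals. Let $f$ be the product over all clauses. The formula is unsatisfiable if and only if $x^M-1$ divides $f$.

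Let $B$ be the product of the $\ell^1$-norms of the clause polynomials. Put $K=\lceil C_1\log(2BM)\rceil$, where $C_1$ is a sufficiently large constant, and let
\[
H=\langle N',\ t,\ a^{t^{MK}}a^{-1}\rangle.
\]
The subgroup $N'$ has a fixed finite generating set. Applying the sparse clause polynomials one after another gives a program of polynomial size for an element $g\in N$ with image $f(x^K)\cdot a$ in $N/N'$. If the formula is unsatisfiable, then $g\in H$.

Suppose that the formula is satisfiable and that $g\in H$. The remainder $r$ of $f$ modulo $x^M-1$ is non-zero and has $\ell^1$-norm at most $B$. Since $t$ has infinite order modulo $N$, we have $\rho(H\cap N)=(\alpha^{MK}-1)\Z[\alpha^{\pm1}]$. Hence
\[
\xi=\frac{r(\alpha^K)}{\alpha^{MK}-1}
\]
is an algebraic integer. It is non-zero because $|\alpha|^K>B$.

Consider an embedding of $\Q(\alpha)$ sending $\alpha$ to $\beta$. The image of $\xi$ has absolute value at most $2B|\beta|^{-K}$ if $|\beta|>1$, at most $2B$ if $|\beta|<1$, and at most $B(MK)^C$ if $|\beta|=1$. The norm of $\xi$ therefore has absolute value at most
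\[
\bigl(2B(MK)^C\bigr)^{\deg\alpha}\,|\alpha|^{-K}.
\]
This is less than $1$ when $C_1$ is large, a contradiction. So $g\in H$ if and only if the formula is unsatisfiable.
\end{proof}

\end{document}
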